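\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of Shu's formulas for minimizers\\ of interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu determined the minimizer of the interaction energy with potential $\frac{|\bx|^3}{3}-\frac{|\bx|^b}{b}$ on $\R^d$, where $b=2-d$ for odd $d$ and $b=1-d$ for even $d$. We give a short, self-contained proof which needs no existence or regularity theory for minimizers. In odd dimensions, the main point is that the kernel $|\bx-\by|$ on a ball has only one positive eigenvalue. This also shows that the determinant equation for the radius of the support has only one positive root, which Shu left open for $d\ge5$. In even dimensions, a single identity for averages over balls gives both the equality and the inequality in the Euler--Lagrange condition.
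\end{abstract}

\section{Introduction}

This paper concerns the minimization of
\begin{equation}\label{E}
E[\mu]=\frac12\iint W(\bx-\by)\rd\mu(\bx)\rd\mu(\by),\qquad W(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b},
\end{equation}
over all Borel probability measures $\mu$ on $\R^d$, where $-d<b<a$. Uniqueness of minimizers is always meant up to translation.

Minimizers exist by \cite{CCP15}. When $b\le2\le a\le4$, the energy is convex on measures with a given center of mass \cite{Lop19,CS23,FM25}. One can then identify a minimizer $\rho$ by checking the Euler--Lagrange condition
\begin{equation}\label{EL}
W*\rho=C_0\ \text{ on }\supp\rho,\qquad W*\rho\ge C_0\ \text{ on }\R^d.
\end{equation}
Depending on $(d,a,b)$, the known explicit minimizers include powers of $R^2-|\bx|^2$ on a ball \cite{CV11,CS23,Fra22}, uniform measures on spheres \cite{DLM22,FM25}, and equal masses at the vertices of a simplex \cite{DLM23}. Shu \cite{Shu25} added a family with $a=3$, and we reprove this result in full:
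\begin{itemize}
\item If $d$ is odd and $b=2-d$, the minimizer is a combination of $\frac{d+1}{2}$ explicit power series, restricted to a ball. The radius $R$ is a root of $\det M(R)$ for an explicit matrix $M(R)$, and the coefficient vector spans the null space of $M(R)$. This is \cite[Theorem 3.1]{Shu25}; see Theorem \ref{thm_odd}. We show in addition that there is no other positive root, answering the question in \cite[Remark 3.2]{Shu25}.
\item If $d$ is even and $b=1-d$, the minimizer is a dilated marginal of the one in dimension $d+1$. This is \cite[Corollary 5.3]{Shu25}; see Theorem \ref{thm_even}.
\end{itemize}

The proof in \cite{Shu25} starts from an abstract minimizer. It relies on existence and compactness of the support \cite{CCP15}, on the necessity of the Euler--Lagrange condition \cite{BCLR13}, and on regularity obtained from obstacle problems \cite{CDM16}. For even $d$, it proves that an averaging operator is injective by testing against an infinite family of functions. This gives the equality in \eqref{EL}, and the inequality is obtained separately.

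None of these steps is needed here. For odd $d$ we construct the density directly, as the top eigenfunction of the kernel $|\bx-\by|$. The lemma that gives the convexity of $E$ also shows that this kernel has just one positive eigenvalue, counted with multiplicity. The uniqueness of the radius and the dimension of the null space both follow from this. For even $d$ we express the ball averages of the potential in $\R^d$ as averages of the potential in $\R^{d+1}$, and differentiate in the radius. Besides calculus and basic facts on the Laplacian, we use only the spectral theorem for compact self-adjoint operators and the injectivity of the Fourier transform on measures.

Several ingredients come from earlier work. The iterated Laplacian, the power series and the idea of projecting are Shu's. Steady states with Newtonian repulsion were constructed as rescaled principal eigenfunctions by Fetecau, Huang and Kolokolnikov \cite{FHK11}; see also \cite[Theorem 3.1]{FH13}. The Gaussian argument in Section \ref{sec_qual}, and the fact that Euclidean distance matrices have one positive eigenvalue, go back to Schoenberg \cite{Sch37,Sch38}; see \cite{Mic86} for higher powers. The identity in Section \ref{sec_dim} is a case of the duality used in the proof of \cite[Lemma 4.1]{Shu25}, and our weight is the first of the test functions there. The new step is to vary its radius and use its positivity.

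We write $B_R$ for the open ball of radius $R$ about the origin, $\omega=|S^{d-1}|$, and $h(r)$ for the value of a radial function $h$ on $|\bx|=r$. For $d=1$, radial means even and $\omega=2$. Laplacians are taken in the sense of distributions. The convolution of a bounded, compactly supported function with a kernel in $L^1_{\rm loc}$ is continuous, and it is $C^1$ if the kernel is in $W^{1,1}_{\rm loc}$.

\section{Qualitative tools}\label{sec_qual}

The three statements in this section are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem_sign}
Let $p<0$ or $p\in\{1,3\}$. Let $\nu\ne0$ be a finite signed measure on $\R^d$ such that $\int|\bx|^3\rd|\nu|$ and $\iint|\bx-\by|^p\rd|\nu|\rd|\nu|$ are finite, $\int\rd\nu=0$ and $\int\bx\rd\nu=0$. Then $\iint|\bx-\by|^p\rd\nu\rd\nu$ is negative if $p=1$, and positive otherwise.
\end{lemma}

\begin{proof}
Let $g_p(s)$ be $e^{-s}$ for $p<0$, $1-e^{-s}$ for $p=1$, and $e^{-s}-1+s$ for $p=3$. Then $g_p\ge0$ on $[0,\infty)$, and by scaling
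\[
|\bx|^p=\gamma_p\int_0^\infty g_p(t|\bx|^2)\,t^{-1-p/2}\rd t
\]
for some $\gamma_p>0$. Insert this in the double integral and use Fubini's theorem. The kernels $1$ and $|\bx-\by|^2$ contribute nothing, by the two moment conditions. The sign is therefore decided by
\[
\iint e^{-t|\bx-\by|^2}\rd\nu\rd\nu=(4\pi t)^{-d/2}\int e^{-|\xi|^2/(4t)}\Big|\int e^{i\xi\cdot\bx}\rd\nu(\bx)\Big|^2\rd\xi>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_EL}
Let $a=3$, and let $b=1$ or $-d<b<0$. A bounded, compactly supported probability density $\rho$ satisfying \eqref{EL} is the unique minimizer of $E$.
\end{proposition}

\begin{proof}
Let $\mu$ be a probability measure with $E[\mu]<\infty$. Since $|\bx|^3+|\bx|^b\le C(W(\bx)+C)$ for some $C>0$, it has a finite third moment and $\iint|\bx-\by|^b\rd\mu\rd\mu<\infty$. Translate $\mu$ so that it has the same center of mass as $\rho$, and suppose that $\nu=\mu-\rho\neq0$. Lemma \ref{lem_sign} applies to $\nu$ with $p=3$ and with $p=b$; for $b<0$ the cross terms are finite because $|\bx|^b*\rho$ is bounded. In the expansion
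\[
E[\mu]-E[\rho]=\int W*\rho\rd\nu+\frac12\iint W(\bx-\by)\rd\nu\rd\nu,
\]
the first term is nonnegative by \eqref{EL}, and the second is positive by the lemma.
\end{proof}

If $h\in C^1(B_R)$ is radial and $\Delta h$ is locally bounded, the divergence theorem (applied to radial mollifications of $h$) gives
\begin{equation}\label{gauss}
h'(r)=r^{1-d}\int_0^r s^{d-1}\Delta h(s)\rd s,\qquad 0<r<R.
\end{equation}

\begin{lemma}\label{lem_ode}
Let $h$ be radial and $\Delta^Nh=\alpha h$ on $B_R$, where $N\ge1$ and $\alpha\in\R$. If $h,\Delta h,\dots,\Delta^{N-1}h$ belong to $C^1(B_R)$ and vanish at the origin, then $h=0$.
\end{lemma}

\begin{proof}
Let $H(r)=\max_{0\le k<N}\max_{0\le s\le r}|\Delta^kh(s)|$. Applying \eqref{gauss} to each $\Delta^kh$ gives $H(r)\le(1+|\alpha|)\int_0^r sH(s)\rd s$. By Gr\"onwall's inequality, $H=0$.
\end{proof}

\section{Odd dimensions, $(a,b)=(3,2-d)$}\label{sec_odd}

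In this section $d$ is odd and $(a,b)=(3,2-d)$. Functions on a ball are extended by zero. Recall that
\begin{equation}\label{lap}
\Delta|\bx|^p=p(p+d-2)|\bx|^{p-2}\quad(p>2-d),\qquad \Delta|\bx|^{2-d}=(2-d)\,\omega\,\delta_0.
\end{equation}
In particular $\Delta W=(d+1)|\bx|-\omega\delta_0$, so the equality in \eqref{EL} leads to the equation
\begin{equation}\label{int}
(d+1)|\bx|*f=\omega f\quad\text{on }B_R,\qquad f\in L^2_{\rm rad}(B_R).
\end{equation}
Here $L^2_{\rm rad}$ denotes the real, radial, square integrable functions. We first solve \eqref{int} as an eigenvalue problem, and then write its solutions as power series.

\subsection{The eigenvalue problem}

\begin{lemma}\label{lem_eig}
There is exactly one radius $R=R_*>0$ for which \eqref{int} has a nonzero solution. For this radius, the solutions are the multiples of a probability density $\rho_*$ which is continuous and positive on $\overline{B_{R_*}}$. The potential $W*\rho_*$ is constant on $\overline{B_{R_*}}$ and nondecreasing in $|\bx|$.
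\end{lemma}

\begin{proof}
The operator $Kg(\bx)=\int_{B_1}|\bx-\by|g(\by)\rd\by$ is compact and self-adjoint on $L^2_{\rm rad}(B_1)$. The number $\kappa=\sup_{\|g\|=1}\langle Kg,g\rangle$ is positive, so it is attained, and every maximizer $\varphi$ satisfies $K\varphi=\kappa\varphi$. Replacing $\varphi$ by $|\varphi|$, we may assume $\varphi\ge0$. Then $\varphi=K\varphi/\kappa$ is continuous and positive on $\overline{B_1}$.

Two linearly independent eigenfunctions with positive eigenvalues would span a plane on which $\langle Kg,g\rangle$ is positive definite. This plane would contain some $g\ne0$ with $\int g=0$, and $\int\bx g=0$ holds by symmetry. That contradicts Lemma \ref{lem_sign} with $p=1$. Hence $\kappa$ is the only positive eigenvalue, and it is simple.

For $g(\bx)=f(R\bx)$, equation \eqref{int} reads $(d+1)R^{d+1}Kg=\omega g$. This proves the first two claims, with
\[
R_*=\Big(\frac{\omega}{(d+1)\kappa}\Big)^{1/(d+1)}
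\]
and with $\rho_*$ a multiple of $\varphi(\cdot/R_*)$.

Finally, $W*\rho_*$ is radial and $C^1$. Its Laplacian $(d+1)|\bx|*\rho_*-\omega\rho_*$ is locally bounded, zero in $B_{R_*}$, and positive outside $\overline{B_{R_*}}$. The last claim follows from \eqref{gauss}.
\end{proof}

\subsection{The explicit formula}

Let $N=\frac{d+1}{2}$ and
\[
A_{2k}=(d+1)\prod_{i=0}^{k-1}(1-2i)(d-1-2i),\qquad D_{2k}=\prod_{i=1}^k2i(2i+d-2),
\]
and put $A_*=(2-d)A_{d-1}$. For $0\le k<N$ and $\vec c=(c_0,c_2,\dots,c_{d-1})^\top\in\R^N$, define
\begin{equation}\label{u}
u_{2k}(r)=D_{2k}\sum_{n=0}^\infty\frac{A_*^n\,r^{2k+2nN}}{D_{2k+2nN}},\qquad
\rho[R;\vec c\,](\bx)=\sum_{k=0}^{N-1}c_{2k}u_{2k}(|\bx|)\chi_{|\bx|\le R}.
\end{equation}
The series converge everywhere, since $D_{2j}\ge(2j)!$. Let $M(R)$ be the $N\times N$ matrix with entries
\begin{equation}\label{M}
m_{kj}(R)=A_{2k}\int_0^R r^{d-2k}u_{2j}(r)\rd r-D_{2k}\delta_{kj},\qquad 0\le k,j<N.
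\end{equation}
These are the functions and the matrix of \cite[Section 3.2]{Shu25}. There the coefficients in \eqref{u} appear as telescoping products of the ratios $A_*D_{2j}/D_{2j+2N}$, and \eqref{M} is integrated term by term.

For $j\ge1$ the Laplacian maps $|\bx|^{2j}/D_{2j}$ to $|\bx|^{2j-2}/D_{2j-2}$. Hence $f=\rho[R;\vec c\,]$ satisfies
\begin{equation}\label{ivp}
\Delta^Nf=A_*f\ \text{ on }B_R,\qquad \Delta^kf(0)=D_{2k}c_{2k}\quad(0\le k<N).
\end{equation}

\begin{lemma}\label{lem_M}
For each $R>0$, the map $\vec c\mapsto\rho[R;\vec c\,]$ is a linear bijection from the null space of $M(R)$ onto the space of solutions of \eqref{int}.
\end{lemma}

\begin{proof}
For a bounded radial function $f$ on $B_R$, put $G=(d+1)|\bx|*f$. By \eqref{lap},
\begin{equation}\label{G}
\Delta^kG=A_{2k}|\bx|^{1-2k}*f\quad(0\le k<N),\qquad \Delta^NG=\omega A_*f.
\end{equation}
For $k<N$ we have $1-2k\ge2-d$, so $\Delta^kG$ is $C^1$.

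A solution $f$ of \eqref{int} is bounded by the Cauchy--Schwarz inequality, and it equals $G/\omega$ on $B_R$. By \eqref{G}, it satisfies \eqref{ivp} with $c_{2k}:=\Delta^kf(0)/D_{2k}$. Lemma \ref{lem_ode}, applied to $f-\rho[R;\vec c\,]$, gives $f=\rho[R;\vec c\,]$.

Now take any $\vec c$, and let $f=\rho[R;\vec c\,]$ and $h=G-\omega f$. By \eqref{M}, \eqref{ivp} and \eqref{G},
\[
\Delta^Nh=0\ \text{ on }B_R,\qquad \Delta^kh(0)=\omega\,\big(M(R)\vec c\,\big)_k\quad(0\le k<N).
\]
By Lemma \ref{lem_ode} again, $h=0$ on $B_R$ if and only if $M(R)\vec c=0$. The map is injective because \eqref{ivp} recovers $\vec c$ from $f$.
\end{proof}

\begin{theorem}\label{thm_odd}
For odd $d$ and $(a,b)=(3,2-d)$, the equation $\det M(R)=0$ has exactly one positive solution $R$. The null space of this $M(R)$ is one-dimensional, and it is spanned by a vector $\vec c$ for which $\rho[R;\vec c\,]$ is positive on $\overline{B_R}$. Normalized to have mass one, $\rho[R;\vec c\,]$ is the unique minimizer of $E$.
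\end{theorem}

\begin{proof}
By Lemmas \ref{lem_eig} and \ref{lem_M}, the null space of $M(R)$ is trivial for $R\ne R_*$. For $R=R_*$ it is spanned by the vector $\vec c$ with $\rho[R_*;\vec c\,]=\rho_*$. By Lemma \ref{lem_eig}, $\rho_*$ satisfies \eqref{EL}, so Proposition \ref{prop_EL} applies.
\end{proof}

\section{From dimension $d+1$ to dimension $d$}\label{sec_dim}

In this section $d\ge1$ is arbitrary, $-d<b<a$ and $ab\ne0$. We write $W$ for the potential in \eqref{E} on $\R^{d+1}$, and $\bar W$ for the potential with the same exponents on $\R^d$. Set
\begin{equation}\label{eta}
\eta_p=\frac{\Gamma(\frac{d+p}{2})\,\Gamma(\frac{d+1}{2})}{\Gamma(\frac{d+1+p}{2})\,\Gamma(\frac d2)}\quad(p>-d),\qquad \lambda=\Big(\frac{\eta_a}{\eta_b}\Big)^{1/(a-b)}.
\end{equation}

\begin{lemma}\label{lem_dim}
Let $\rho$ be a bounded radial probability density on $\R^{d+1}$ with support $\overline{B_R}$. Suppose that $W*\rho$ is constant on $\overline{B_R}$ and nondecreasing in $|\bx|$. Then
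\begin{equation}\label{bar}
\bar\rho(\bx)=\lambda^d\int_\R\rho(\lambda\bx,z)\rd z,\qquad\bx\in\R^d,
\end{equation}
is a bounded probability density with support $\overline{B_{R/\lambda}}$, and it satisfies \eqref{EL} for $\bar W$.
\end{lemma}

\begin{proof}
Only \eqref{EL} needs proof. The potentials $U=W*\rho$ and $V=\bar W*\bar\rho$ are radial and continuous. Let $P:\R^{d+1}\to\R^d$ delete the last coordinate.

If a random vector $Z$ in $\R^{d+1}$ has a radial density, then $Z/|Z|$ is uniform on the sphere and independent of $|Z|$. So for $p>-d$, $\EE|PZ|^p$ equals $\EE|Z|^p$ times a constant depending only on $d$ and $p$. This constant is $\eta_p$, because a standard Gaussian vector in $\R^n$ has $p$-th absolute moment $2^{p/2}\Gamma(\frac{n+p}2)/\Gamma(\frac n2)$. By \eqref{eta}, the numbers $\lambda^{-a}\eta_a$ and $\lambda^{-b}\eta_b$ have a common value $\sigma>0$. Hence, whenever the density of $Z$ is radial, bounded and compactly supported,
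\begin{equation}\label{proj}
\EE\,\bar W(PZ/\lambda)=\sigma\,\EE\,W(Z),
\end{equation}
and both expectations converge absolutely.

Let $Y$ have density $\rho$, so that $PY/\lambda$ has density $\bar\rho$. Let $X$ be independent of $Y$, with density proportional to $(1-|\bx|^2)^{-1/2}$ on the unit ball of $\R^{d+1}$. Since $\int_{-s}^s(s^2-z^2)^{-1/2}\rd z=\pi$ for every $s>0$, the vector $PX$ is uniform on the unit ball of $\R^d$. (This is a form of Archimedes' theorem on the sphere and the cylinder.) For $t>0$, taking $Z=\lambda tX-Y$ in \eqref{proj} gives
\begin{equation}\label{avg}
F(t):=\frac{d}{t^d}\int_0^tV(s)\,s^{d-1}\rd s=\EE\,V(tPX)=\sigma\,\EE\,U(\lambda tX).
\end{equation}
The right side is nondecreasing in $t$, and it equals $\sigma U(0)$ for $t\le R/\lambda$. The function $F$ is $C^1$ on $(0,\infty)$ by its definition, and differentiating $t^dF(t)$ gives
\[
V(t)=F(t)+\frac td\,F'(t).
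\]
Therefore $V\ge\sigma U(0)$ everywhere, with equality on $\overline{B_{R/\lambda}}$.
\end{proof}

\section{Even dimensions, $(a,b)=(3,1-d)$}

\begin{theorem}\label{thm_even}
Let $d$ be even and $(a,b)=(3,1-d)$. Let $\rho$ and $R$ be the minimizer and the radius given by Theorem \ref{thm_odd} in dimension $d+1$. Then the unique minimizer of $E$ on $\R^d$ is
\[
\bar\rho(\bx)=\lambda^d\int_\R\rho(\lambda\bx,z)\rd z,\qquad
\lambda=\Big(\frac{\Gamma(\frac{d+3}{2})}{\sqrt\pi\,\Gamma(\frac{d+4}{2})}\Big)^{1/(d+2)},
\]
and its support is $\overline{B_{R/\lambda}}$.
\end{theorem}

\begin{proof}
Since $b=2-(d+1)$, Lemma \ref{lem_eig} shows that $\rho$ satisfies the hypotheses of Lemma \ref{lem_dim}. Formula \eqref{eta} gives the stated value of $\lambda$. Thus $\bar\rho$ satisfies \eqref{EL}, and Proposition \ref{prop_EL} applies because $-d<b<0$.
\end{proof}

\begin{remark}
Lemma \ref{lem_dim} also gives the projection theorem for general exponents, \cite[Theorem 5.2]{Shu25}. It says that if $-d<b\le1-d$, $2\le a\le4$, and $\rho$ is the minimizer on $\R^{d+1}$ with support $\overline{B_R}$, then \eqref{bar} is the unique minimizer on $\R^d$. Since $\rho$ is now given abstractly, we quote, as \cite{Shu25} does, the following facts for these exponents. None of them was used above.
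\begin{itemize}
\item In dimensions $d$ and $d+1$, a probability measure satisfying \eqref{EL} is the unique minimizer \cite[Lemma 10]{FM25}.
\item The minimizer $\rho$ has a bounded density \cite[Theorems 3.4 and 3.10]{CDM16}. Its potential $U=W*\rho$ is therefore continuous, and it satisfies \eqref{EL} by \cite[Theorem 4]{BCLR13}.
\end{itemize}
By uniqueness, $\rho$ is radial. On $\R^{d+1}\setminus\{0\}$ we have
\[
\Delta W=(a+d-1)|\bx|^{a-2}-(b+d-1)|\bx|^{b-2}>0,
\]
so $U$ is subharmonic outside $\overline{B_R}$. For $R<r<s$, the maximum principle and \eqref{EL} give $U(r)\le\max\{U(R),U(s)\}=U(s)$. Thus Lemma \ref{lem_dim} applies, and the first fact finishes the proof. If $b=0$, one reads $|\bx|^b/b$ as $\ln|\bx|$. Then $\eta_0=\sigma=1$, and \eqref{proj} holds up to an additive constant independent of $Z$, which does not affect the argument.
\end{remark}

\end{document}
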